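\documentclass[12pt]{amsart}
\usepackage[scale=0.84]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zmin}{Z^{\mathrm{min}}}
\newcommand{\Ur}{U^{\mathrm{r}}}

\title[Explosions and extinction in Laplace duality]{Explosions, extinction and local times of Feller processes in Laplace duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a Feller process on $[0,\infty]$ with a Laplace dual $U$, and suppose that $U$ has a Siegmund dual $V$. For logistic continuous-state branching processes, $U$ and $V$ are diffusions, and Foucart proved that the extinction time, the first explosion time and the local time at $\infty$ of $Z$ are distributed as their counterparts for $V$ at the opposite boundary. We show that this holds for every such $Z$, and that it holds pathwise: $Z$ and $V$ can be coupled so that their closed sets of visits to opposite boundaries coincide. The main step is to prove that a Feller process with a Laplace dual, started from $\infty$, is never integrable near time zero. We also identify the dual of the minimal process, and we compute the dimension of the set of explosion times for branching processes with regularly varying competition.
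\end{abstract}

\maketitle

\section{Introduction}
Two Markov processes $Z$ and $U$ with values in $[0,\infty]$ are in Laplace duality if
\begin{equation}\label{laplace}
\E_z[e^{-xZ_t}]=\E_x[e^{-zU_t}],\qquad x,z\in(0,\infty),\ t\geq 0.
\end{equation}
Continuous-state branching processes (CSBPs) correspond to a deterministic $U$. Random duals arise when individuals interact. For instance, the logistic CSBP (LCSBP) of Lambert \cite{Lambert} is obtained by adding the drift $-\frac c2Z_t^2\,\dd t$ to a CSBP with mechanism $\Psi$. Foucart \cite{F19} showed that it has a Feller extension to $[0,\infty]$ whose dual solves
\[\dd U_t=\sqrt{cU_t}\,\dd B_t-\Psi(U_t)\,\dd t,\]
and that this extension may explode and be reflected at $\infty$.

In order to describe these explosions, Foucart \cite{F21} considered the Siegmund dual $V$ of $U$, defined by $\PP_y(V_t>x)=\PP_x(U_t<y)$, and called it the \emph{bidual} of $Z$:
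\begin{equation}\label{diagram}
Z\overset{\text{Laplace}}{\longleftrightarrow}U\overset{\text{Siegmund}}{\longleftrightarrow}V.
\end{equation}
Start the LCSBP from $z$, and start $V$ from an exponential variable with parameter $z$. By \cite[Theorems 3.2 and 3.5]{F21}, the extinction time and the first explosion time of $Z$ are distributed as the hitting times of $\infty$ and of $0$ by $V$. By \cite[Theorem 3.8]{F21}, the local time of $Z$ at $\infty$ is distributed as that of $V$ at $0$. The results on explosions rely on the second order differential equation satisfied by the eigenfunctions of the diffusion $V$.

Many more processes are now known to satisfy \eqref{laplace}. Foucart and Vidmar used the diagram \eqref{diagram} for non-explosive CSBPs with collisions \cite{FV22}, and characterized the processes with a Laplace dual by a complete monotonicity property \cite{FV25}. Foucart and Rebotier \cite{FR} replaced the logistic drift by a L\'evy--Khintchine function, constructed Feller extensions, and found regimes in which $\infty$ is regular for itself and reflecting. In their setting the dual process has jumps. To our knowledge, the identities of \cite{F21} at a regular boundary have not been extended beyond the logistic case.

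The aim of this article is to prove them whenever the diagram \eqref{diagram} exists and $Z$ is Feller, and to turn them into almost sure identities. Our main result, Theorem \ref{thm:coupling}, gives a coupling of $Z$ and $V$ in which
\[\overline{\{t:Z_t=\infty\}}=\overline{\{t:V_t=0\}}\quad\text{and}\quad\overline{\{t:Z_t=0\}}=\overline{\{t:V_t=\infty\}}\qquad\text{a.s.}\]
Nothing is assumed about the generators, the direction of the jumps or the nature of the boundaries. Even for LCSBPs, the pathwise statement goes beyond \cite{F21}.

We also express the laws of the hitting times and of the local time through $U$ alone, without assuming that $V$ exists (Theorems \ref{thm:hitting} and \ref{thm:kappa}). We extend the duality for the minimal process found in \cite{F21} (Theorem \ref{thm:minimal}). Finally, we compute the Hausdorff and packing dimensions of the set of explosion times for the processes of \cite{FR} with regularly varying competition (Theorem \ref{thm:dimension}).

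The difficulty is to rule out that $V$ hits $0$ while $Z$ is finite. The tool for this is a general bound on the speed of descent from infinity: every Feller process with a Laplace dual satisfies $\int_0^tZ_s\,\dd s=\infty$ when started from $\infty$ (Theorem \ref{thm:speed}).

Section \ref{sec:prelim} sets up the framework and Section \ref{sec:main} states the results. Section \ref{sec:remark} compares them with what is known for general intertwinings. The proofs are in Section \ref{sec:proofs}. They use Theorem \ref{thm:speed}, which is established independently in Section \ref{sec:speed}.

\section{Preliminaries}\label{sec:prelim}
\noindent\textbf{Notations.} For $x\in(0,\infty)$ we set $e_x(z):=e^{-xz}$, $z\in[0,\infty]$. We also set $e_0\equiv1$ and $e_\infty\equiv0$. These functions are continuous on $[0,\infty]$ and span a dense subspace of $C[0,\infty]$. We write $\mu(f)=\int f\,\dd\mu$. The letter $C$ denotes a finite positive constant which may change from line to line.

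\subsection{Terminology}\label{sec:terminology}
Let $Z$ be a c\`adl\`ag Feller process on the compact space $[0,\infty]$. Its semigroup $(P_t)$ is conservative and strongly continuous on $C[0,\infty]$, and its resolvent is $\R^q=\int_0^\infty e^{-qt}P_t\,\dd t$. We set
\[\zeta_b:=\inf\{t\geq0:Z_t=b\}\ \text{ for }b\in\{0,\infty\},\qquad\phi_q(z):=\E_z[e^{-q\zeta_\infty}],\qquad\mathcal I:=\overline{\{t\geq0:Z_t=\infty\}}.\]
By quasi-left-continuity, the entrance time in $[N,\infty]$ increases a.s.\ to $\zeta_\infty$ as $N\to\infty$. Likewise the entrance time in $[0,\delta]$ increases a.s.\ to $\zeta_0$ as $\delta\to0$.

A boundary is \emph{regular for itself} if the process started from it is there at arbitrarily small positive times. We call it \emph{regular reflecting} if, in addition, the time spent there has zero Lebesgue measure.

If $\infty$ is regular for itself, $Z$ has a local time $L^Z$ at $\infty$. Up to a constant factor, $L^Z$ is a function of the set $\mathcal I$ alone. It is the limit of the renormalized number of long gaps of $\mathcal I$ when $\infty$ is instantaneous, and the Lebesgue measure on $\mathcal I$ otherwise; see \cite[Chapter IV]{Bertoin}. Its inverse is a possibly killed subordinator, with Laplace exponent $\kappa_Z$. As in \cite{F21}, all local times are normalized so that this exponent equals $1$ at $1$.

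The potentials $u_q(z)=\E_z\int_0^\infty e^{-qt}\dd L^Z_t=\phi_q(z)/\kappa_Z(q)$ satisfy $u_p-u_q=(q-p)\R^pu_q$. Evaluating at $\infty$ gives the formula of Blumenthal and Getoor \cite{BG}:
\begin{equation}\label{BG}
\frac{\kappa_Z(q)}{\kappa_Z(p)}=1+(q-p)\,\R^p\phi_q(\infty),\qquad p,q>0.
\end{equation}
The same facts hold at the boundary $0$.

\subsection{Laplace duality}
Following \cite{FV25}, we call $Z$ \emph{completely monotone} if $P_te_x$ is completely monotone on $(0,\infty)$ for all $t\geq0$ and $x\in(0,\infty)$. This is necessary for \eqref{laplace}. Conversely, if it holds, Bernstein's theorem gives a unique probability measure $Q_t(x,\cdot)$ on $[0,\infty]$ such that
\begin{equation}\label{defQ}
P_te_x=\int_{[0,\infty]}e_u\,Q_t(x,\dd u).
\end{equation}
By continuity, this identity between functions holds on all of $[0,\infty]$. It extends to $x\in\{0,\infty\}$ with $Q_t(x,\cdot):=\delta_x$. Applying $P_s$ to both sides shows that $(Q_t)$ is a Markov semigroup. The associated process $U$ is the \emph{Laplace dual} of $Z$. By \eqref{laplace}, the measure $Q_t(x,\cdot)$ is weakly continuous in $x\in(0,\infty)$ and tends to $\delta_x$ as $t\to0$.

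Let $\tau$ be the absorption time of $U$ at $0$, so that $\PP_x(\tau\leq t)=Q_t(x,\{0\})=P_te_x(\infty)$. We shall often use the function
\begin{equation}\label{defr}
r_q(x):=\R^q(1-e_x)(\infty)=\frac1q\,\E_x[1-e^{-q\tau}]>0,\qquad q,x\in(0,\infty).
\end{equation}
The process $U$ is \emph{stochastically monotone} if $x\mapsto Q_t(x,[0,y))$ is nonincreasing for all $t$ and $y$. This is plainly necessary for the bidual to exist.

\subsection{Branching processes with drift-interaction}\label{sec:cbdi}
Let $\Psi$ be a branching mechanism:
\[\Psi(x)=-\lambda+\frac{\sigma^2}2x^2+\gamma x+\int_0^\infty\big(e^{-xh}-1+xh\one_{\{h\leq1\}}\big)\pi(\dd h),\]
with $\lambda,\sigma\geq0$, $\gamma\in\mathbb R$ and $\int(1\wedge h^2)\pi(\dd h)<\infty$. Let $\mathrm L^\Psi$ be the L\'evy generator such that $\mathrm L^\Psi e_x=\Psi(x)e_x$, the killing being read as a jump to $\infty$. Given a second mechanism $\hat\Psi$, set
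\[\mathscr Lf(z):=z\,\mathrm L^\Psi f(z)-\hat\Psi(z)f'(z),\qquad\mathscr Ag(x):=x\,\mathrm L^{\hat\Psi}g(x)-\Psi(x)g'(x).\]
Then
\begin{equation}\label{symbolCBDI}
\mathscr Le_x(z)=\mathscr Ae_z(x)=\big(z\Psi(x)+x\hat\Psi(z)\big)e^{-xz},\qquad x,z\in(0,\infty).
\end{equation}
The minimal $\mathrm{CBDI}(\Psi,\hat\Psi)$ of \cite{FR} is the c\`adl\`ag strong Markov process $X$ that solves the stochastic equation associated with $\mathscr L$ and is stopped on reaching $0$ or $\infty$. By It\^o's formula, $f(X_t)-\int_0^t\mathscr Lf(X_s)\dd s$ is a local martingale until that time, for every $f\in C[0,\infty]\cap C^2(0,\infty)$.

We call \emph{extended} $\mathrm{CBDI}(\Psi,\hat\Psi)$ a completely monotone Feller process $Z$ with two properties: stopped at $\zeta_0\wedge\zeta_\infty$ it is the minimal $\mathrm{CBDI}(\Psi,\hat\Psi)$, and its Laplace dual is the minimal $\mathrm{CBDI}(\hat\Psi,\Psi)$. The extensions at infinity constructed in \cite{FR} are of this kind. So are the LCSBPs of \cite{F19,F21}, for which $\hat\Psi(z)=\frac c2z^2$.

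\section{Main results}\label{sec:main}
From now on, $Z$ is an arbitrary completely monotone Feller process on $[0,\infty]$ and $U$ is its Laplace dual. Let $\mathbf e$ be a standard exponential variable, and let $\Lambda(z,\cdot)$ be the law of $\mathbf e/z$. In particular $\Lambda(\infty,\cdot)=\delta_0$ and $\Lambda(0,\cdot)=\delta_\infty$.

We first record a version of Siegmund's theorem \cite{Siegmund} that specifies the bidual at the boundaries. The relation \eqref{intertwining} is the identity (1.2) of \cite{F21}, written as an intertwining.

\begin{proposition}\label{prop:V}
Assume that $U$ is stochastically monotone. There is a c\`adl\`ag Markov process $V$ on $[0,\infty]$, with no fixed time of discontinuity, such that for $t\geq0$ and $x\in(0,\infty)$,
\begin{equation}\label{defV}
\PP_y(V_t>x)=\PP_x(U_t<y)\ \text{ for }y\in(0,\infty],\qquad\PP_0(V_t>x)=\PP_x(U_t=0).
\end{equation}
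Its semigroup $(P^V_t)$ satisfies
\begin{equation}\label{intertwining}
P_t\Lambda=\Lambda P^V_t,\qquad t\geq0.
\end{equation}
\end{proposition}

The next result does not need the bidual.

\begin{theorem}[Laplace transforms of the explosion and extinction times]\label{thm:hitting}
For all $q>0$ and $z\in[0,\infty]$,
\begin{equation}\label{hitting}
\E_z[e^{-q\zeta_\infty}]=\lim_{x\to0}\frac{\R^q(1-e_x)(z)}{\R^q(1-e_x)(\infty)},\qquad
\E_z[e^{-q\zeta_0}]=\lim_{x\to\infty}\frac{\R^qe_x(z)}{\R^qe_x(0)}.
\end{equation}
Both limits are also infima over $x\in(0,\infty)$. As functions of $z\in(0,\infty)$, the first is a Bernstein function and the second is completely monotone.
\end{theorem}

We come to the main theorem. Set $T_b:=\inf\{t\geq0:V_t=b\}$. The local time of $V$ at a boundary is built from its closed level set as in Section \ref{sec:terminology}. It is the usual one when $V$ is strong Markov, for instance a diffusion.

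\begin{theorem}[Pathwise identities]\label{thm:coupling}
Assume that $U$ is stochastically monotone and let $z\in[0,\infty]$. The process $Z$ started from $z$ and the process $V$ with initial law $\Lambda(z,\cdot)$ can be defined on one probability space in such a way that the following holds.
\begin{itemize}
\item[i)] For every stopping time $T$ of $Z$, on $\{T<\infty\}$, the conditional law of $V_T$ given the past of $Z$ up to time $T$ is $\Lambda(Z_T,\cdot)$.
\item[ii)] Almost surely,
\[\overline{\{t:Z_t=\infty\}}=\overline{\{t:V_t=0\}}\quad\text{and}\quad\overline{\{t:Z_t=0\}}=\overline{\{t:V_t=\infty\}}.\]
In particular $\zeta_\infty=T_0$ and $\zeta_0=T_\infty$ a.s.
\item[iii)] The boundary $\infty$ is regular for itself for $Z$ if and only if $0$ is so for $V$. In that case their local times satisfy $L^Z_t=L^V_t$ for all $t\geq0$, a.s. The same holds with $0$ and $\infty$ exchanged.
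\end{itemize}
\end{theorem}

\begin{remark}
For LCSBPs, taking marginals in ii) and iii) gives the identities in law of \cite[Theorems 3.2, 3.5 and 3.8]{F21}. The theorem shows that they hold jointly. It also applies to extended CBDIs, whose duals are stochastically monotone by the comparison principle for their stochastic equation, see \cite{FR}. In general, $Z$ may have negative jumps, its boundaries may be sticky or irregular, $0$ need not be absorbing, and $V$ is not required to be Feller.
\end{remark}

The law of the local time can be read from the absorption time of $U$, whether or not $V$ exists.

\begin{theorem}[Inverse local time]\label{thm:kappa}
Assume that $\infty$ is regular for itself. For all $q>0$,
\begin{equation}\label{kappa}
\frac q{\kappa_Z(q)}=\lim_{x\to0}\frac{\E_x[1-e^{-q\tau}]}{\E_x[1-e^{-\tau}]}.
\end{equation}
Thus $q/\kappa_Z(q)$ is a Bernstein function, that is, the inverse local time is a special subordinator. Moreover, for $q\geq1$ and $x\in(0,\infty)$,
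\begin{equation}\label{sandwich}
(q-1)\,\phi_q(1/x)\,r_1(x)\leq\kappa_Z(q)\leq\frac{r_1(x)}{r_q(x)}.
\end{equation}
\end{theorem}

Let $\zmin$ be the process $Z$ stopped at $\zeta_\infty$. The next theorem extends \cite[Theorem 3.7]{F21} and gives a meaning to the function $q/\kappa_Z(q)$.

\begin{theorem}[Dual of the minimal process]\label{thm:minimal}
Assume that $0$ is absorbing and $\infty$ is regular reflecting for $Z$. There is a Feller process $\Ur$ on $[0,\infty]$ such that
\[\E_z[e^{-x\zmin_t}]=\E_x[e^{-z\Ur_t}],\qquad x,z\in(0,\infty),\ t\geq0.\]
Started from $x\in(0,\infty)$ and stopped at its first hitting time of $0$, it has law $Q_t(x,\cdot)$ at time $t$. The boundary $0$ is regular reflecting for $\Ur$, and the exponent $\kappa_{\Ur}$ of its inverse local time satisfies
\begin{equation}\label{conjugate}
\kappa_Z(q)\,\kappa_{\Ur}(q)=q,\qquad q>0.
\end{equation}
\end{theorem}

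\begin{remark}
When $U$ and $V$ are diffusions, \eqref{conjugate} combined with $\kappa_Z=\kappa_V$ is the classical relation between a Krein string and its dual, see \cite{KW}.
\end{remark}

We finally apply \eqref{sandwich} to branching processes. For $a\in(0,1]$, set
\[F(s):=\frac{\Gamma(1+s)}{\Gamma(1-a+s)},\qquad s>a-1,\]
with $F(0):=0$ when $a=1$. This function is continuous, and it is strictly increasing because $\log\Gamma$ is strictly convex.

\begin{theorem}[Dimension of the set of explosion times]\label{thm:dimension}
Let $Z$ be an extended $\mathrm{CBDI}(\Psi,\hat\Psi)$. Assume that $\hat\Psi$ is positive near $\infty$ and regularly varying there with index $1+a\in(1,2]$, and that
\[\xi:=\lim_{z\to\infty}\frac{-z^2\,\Psi(1/z)}{\hat\Psi(z)}\ \text{ exists in }[0,\infty).\]
Let $\theta=0$ if $\xi\leq F(0)$, let $\theta=a$ if $\xi\geq F(a)$, and otherwise let $\theta\in(0,a)$ solve
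\[\frac{\Gamma(1+\theta)}{\Gamma(1-a+\theta)}=\xi.\]
If $\theta>0$, then $\infty$ is regular for itself. Whenever $\infty$ is regular for itself, $\kappa_Z(q)=q^{\theta/a+o(1)}$ as $q\to\infty$, and
\[\dim_H(\mathcal I)=\dim_P(\mathcal I)=\theta/a\qquad\PP_\infty\text{-a.s.}\]
\end{theorem}

Boundary classification for regularly varying mechanisms, including regularity for itself, was studied in \cite{FR}. What the theorem adds is the growth of $\kappa_Z$ and the value of the dimensions.

\begin{example}
(1) For an LCSBP we have $a=1$, $F(s)=s$ and $\xi=2\lambda/c$. When $\infty$ is regular reflecting, we recover the dimension $2\lambda/c$ of \cite[Theorem 3.10]{F21}.

(2) Let $a\in(0,1)$, $\Psi(x)\sim-bx^{1-a}$ at $0$ and $\hat\Psi(z)\sim cz^{1+a}$ at $\infty$. Then $\xi=b/c$. The dimension increases from $0$ to $1$ as $b/c$ runs from $1/\Gamma(1-a)$ to $\Gamma(1+a)$. Unlike in the logistic case, it is thus positive in this range although $\lambda=0$. For exact power functions, $1/Z$ is self-similar and $\theta$ is the Cram\'er exponent that appears in Rivero's theory of recurrent extensions \cite{Rivero}.
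\end{example}

\section{A remark on general intertwinings}\label{sec:remark}
The kernel $\Lambda$ sends boundary points to boundary points and interior points to the interior. One might therefore expect Theorem \ref{thm:coupling}-ii) to be a formal consequence of \eqref{intertwining}. The following classical example shows that it is not. Let $X$ be the modulus of a planar Brownian motion, and let $Y$ be the modulus of its first coordinate. Their semigroups are intertwined by the kernel that multiplies by $|\cos\Theta|$, with $\Theta$ uniform. This kernel fixes $0$ and preserves $(0,\infty)$. Yet $Y$ hits $0$ and $X$ does not.

Patie, Savov and Zhao \cite[Theorem 2.1]{PSZ} proved that two intertwined processes have the same inverse local time in law under additional assumptions. In their theorem the point is assumed to be regular for both processes, and the kernel and its $L^2$-adjoint preserve mass. Moreover, either the killed semigroups are intertwined, or the kernel and its adjoint satisfy compatibility conditions at the point. In our setting, it is part of the problem to show that $Z$ reaches $\infty$ at all when $V$ reaches $0$.

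Complete monotonicity enters as follows. By \eqref{defV}, $r_q(x)$ is the expected discounted time that $V$, started from $0$, spends in $[0,x]$. As long as $Z\leq N$, the variable $\mathbf e/Z$ lies in $[0,x]$ with probability at most $Nx$. So visits of $V$ to $0$ can be attributed to explosions of $Z$ provided that
\begin{equation}\label{key}
\lim_{x\to0}\frac{r_q(x)}x=\E_\infty\Big[\int_0^\infty e^{-qt}Z_t\,\dd t\Big]=\infty.
\end{equation}
The first equality holds by monotone convergence and the second by Theorem \ref{thm:speed}. For the process $Y$ above, the corresponding occupation time is of order exactly $x$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:V}}
Let $H(u,y):=1$ if $u<y$ or $u=0$, and $H(u,y):=0$ otherwise. For every $y\in[0,\infty]$, the map $x\mapsto\int Q_t(x,\dd u)H(u,y)$ is nonincreasing on $(0,\infty)$. It is also right-continuous. Indeed, for $y>0$ it is lower semicontinuous because $[0,y)$ is open in $[0,\infty]$, and for $y=0$ it equals $P_te_x(\infty)$. Hence \eqref{defV} defines probability kernels $P^V_t$, and
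\begin{equation}\label{Hduality}
P^V_tH(x,\cdot)=\int Q_t(x,\dd u)\,H(u,\cdot).
\end{equation}
This also holds for $x\in\{0,\infty\}$, since $H(0,\cdot)\equiv1$ and $H(\infty,\cdot)\equiv0$. Applying $P^V_s$ to \eqref{Hduality} gives the semigroup property. Moreover $\Lambda H(u,\cdot)=e_u$ for all $u\in[0,\infty]$. Applying $\Lambda$ to \eqref{Hduality} and using \eqref{defQ}, we get
\[\Lambda P^V_tH(x,\cdot)=P_te_x=P_t\Lambda H(x,\cdot),\]
which proves \eqref{intertwining}.

For $0<x<x'<\infty$, the quantities
\[\sup_{y\geq x'}P^V_t(y,[0,x])=Q_t(x,[x',\infty])\quad\text{and}\quad\sup_{y\leq x}P^V_t(y,(x',\infty])=Q_t(x',[0,x))\]
tend to $0$ as $t\to0$. Using a finite grid, we deduce that for every $\varepsilon>0$,
\[\sup_{y\in[0,\infty]}P^V_t\big(y,\{y':|e^{-y'}-e^{-y}|>\varepsilon\}\big)\underset{t\to0}{\longrightarrow}0.\]
This is the Dynkin--Kinney condition. It implies that $V$ is stochastically continuous and has a c\`adl\`ag version, see \cite[Theorem 11.1]{Sato}.\qed

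\subsection{Proof of Theorem \ref{thm:hitting}}
Denote the two ratios in \eqref{hitting} by $f^q_x(z)$ and $\tilde f^q_x(z)$. By \eqref{defQ}, $f^q_x$ is a Bernstein function with maximum $f^q_x(\infty)=1$, and $\tilde f^q_x$ is completely monotone with maximum $\tilde f^q_x(0)=1$. Both classes are closed under pointwise limits.

For any stopping time $S$, the strong Markov property gives
\[f^q_x(z)=\frac1{r_q(x)}\E_z\Big[\int_0^Se^{-qt}(1-e^{-xZ_t})\dd t\Big]+\E_z\big[e^{-qS}f^q_x(Z_S)\big].\]
Take first $S=\zeta_\infty$, and then $S=S_N$, the entrance time in $[N,\infty]$. We obtain
\[\phi_q(z)\leq f^q_x(z)\leq\frac{Nx}{q\,r_q(x)}+\E_z[e^{-qS_N}].\]
Let $x\to0$ using \eqref{key}, and then let $N\to\infty$. This proves the claims about $\zeta_\infty$.

In the same way, if $S'_\delta$ is the entrance time in $[0,\delta]$,
\[\E_z[e^{-q\zeta_0}]\leq\tilde f^q_x(z)\leq\frac{e^{-x\delta}}{q\,\R^qe_x(0)}+\E_z[e^{-qS'_\delta}].\]
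We have $\R^qe_x(0)\geq e^{-x\delta/2}\,\R^q(0,[0,\delta/2])$, and the last factor is positive by right-continuity of the paths. It remains to let $x\to\infty$ and then $\delta\to0$.\qed

\subsection{Proof of Theorem \ref{thm:coupling}}
We start from the discrete-time coupling of Diaconis and Fill \cite{DF}. Continuous-time limits of it have been considered before, for instance for diffusions in \cite{BPS}.

\begin{lemma}\label{lem:DF}
There is a coupling of $Z$ and $V$ that satisfies \textup{i)}.
\end{lemma}
\begin{proof}
Let $h=2^{-n}$. By \eqref{intertwining} and disintegration, there is a Markov kernel $G$ such that
\[P_h(y,\dd y')\,\Lambda(y',\dd v')=(\Lambda P^V_h)(y,\dd v')\,G(y,v';\dd y').\]
Define a chain $(Z_{kh},V_{kh})_{k\geq0}$ started from $(z,\mathbf e/z)$ as follows. From the state $(y,v)$, draw $v'$ with law $P^V_h(v,\cdot)$, and then draw $y'$ with law $G(y,v';\cdot)$. The second coordinate is a Markov chain with kernel $P^V_h$.

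Suppose that, given $Z_0,\dots,Z_{kh}$, the variable $V_{kh}$ has law $\Lambda(Z_{kh},\cdot)$. Under the same conditioning, the next state then has law $P_h(Z_{kh},\dd y')\Lambda(y',\dd v')$. By induction, the first coordinate is a Markov chain with kernel $P_h$, and the supposition holds for every $k$.

Complete each coordinate to a c\`adl\`ag path, using the conditional law of $Z$ (resp.\ $V$) given its skeleton. We obtain a law $\Pi_n$ on the product of two Skorokhod spaces. Its marginals are the laws of $Z$ and of $V$, so the sequence $(\Pi_n)$ is tight. We work under one of its limit points, which has the same marginals. Neither marginal has a fixed time of discontinuity. Hence, for continuous $\Phi,g$ and dyadic times $t_1,\dots,t_k\leq t$, the identity
\[\E[\Phi(Z_{t_1},\dots,Z_{t_k})\,g(V_t)]=\E[\Phi(Z_{t_1},\dots,Z_{t_k})\,\Lambda g(Z_t)]\]
passes to the limit. This is i) at dyadic times.

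Let $T$ be a stopping time of the usual augmentation $(\mathcal F_t)$ of the filtration of $Z$, and let $A\in\mathcal F_T$ with $A\subset\{T<\infty\}$. Set $T^{(n)}:=2^{-n}(\lfloor2^nT\rfloor+1)$. Summing over the values of $T^{(n)}$ gives $\E[\one_Ag(V_{T^{(n)}})]=\E[\one_A\Lambda g(Z_{T^{(n)}})]$. The function $\Lambda g(y)=\E[g(\mathbf e/y)]$ is continuous on $[0,\infty]$, so we may let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:upper}
For every $z\in[0,\infty]$,
\[\int\Lambda(z,\dd y)\,\E_y[e^{-T_0}]\leq\E_z[e^{-\zeta_\infty}]\quad\text{and}\quad\int\Lambda(z,\dd y)\,\E_y[e^{-T_\infty}]\leq\E_z[e^{-\zeta_0}].\]
\end{lemma}
\begin{proof}
Let $\R^1_V$ be the $1$-resolvent of $V$, and set $h_x:=\R^1_V\one_{[0,x]}/r_1(x)$. By \eqref{defV}, $h_x$ is nonincreasing and $h_x(0+)=h_x(0)=1$. By \eqref{intertwining}, $\Lambda h_x=f^1_x$.

The process $e^{-t}h_x(V_t)$ is a nonnegative supermartingale. Let $S_n$ be the first multiple of $2^{-n}$ at which $V<\delta$. Optional stopping in discrete time gives $h_x(y)\geq h_x(\delta)\,\E_y[e^{-S_n}]$. By right-continuity, $\limsup_nS_n\leq T_0$. Letting $n\to\infty$ and then $\delta\to0$, we get $h_x(y)\geq\E_y[e^{-T_0}]$. Integrate this against $\Lambda(z,\dd y)$ and let $x\to0$. Theorem \ref{thm:hitting} gives the first inequality.

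For the second, use $\tilde h_x:=\R^1_V\one_{(x,\infty]}/\R^1e_x(0)$. This function is nondecreasing, with $\tilde h_x(\infty-)=\tilde h_x(\infty)=1$ and $\Lambda\tilde h_x=\tilde f^1_x$. The same argument, stopping when $V>1/\delta$, gives $\tilde h_x(y)\geq\E_y[e^{-T_\infty}]$. We conclude by letting $x\to\infty$.
\end{proof}

We now prove ii) for the coupling of Lemma \ref{lem:DF}. For $s\geq0$, set
\[D^Z_s:=\inf\{t\geq s:Z_t=\infty\},\qquad D^V_s:=\inf\{t\geq s:V_t=0\}.\]
When $D^Z_s$ is finite, $Z$ equals $\infty$ at that time. By i), $V$ then equals $0$ at that time. Thus $D^V_s\leq D^Z_s$ a.s. On the other hand, $V_s$ has law $P_s\Lambda(z,\cdot)$. The Markov property of each marginal at time $s$ and Lemma \ref{lem:upper} give
\[\E\big[e^{-(D^V_s-s)}\big]\leq\E[\phi_1(Z_s)]=\E\big[e^{-(D^Z_s-s)}\big].\]
Therefore $D^V_s=D^Z_s$ for all rational $s\geq0$, a.s. For a right-continuous path, the closure of a level set is the closure of the set of finite entrance times $D_s$ with $s$ rational. This proves the first identity in ii). The second follows in the same way from the second inequality of Lemma \ref{lem:upper}.

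Finally, regularity for itself and the local time depend only on the closed level set, and the normalization depends only on the law of that set when the process starts from the boundary. So iii) follows from ii), applied to the given $z$ and to $z\in\{0,\infty\}$.\qed

\subsection{Proof of Theorem \ref{thm:kappa}}
The resolvent equation, applied to $1-e_x$ and evaluated at $\infty$, reads
\[\frac{r_1(x)}{r_q(x)}=1+(q-1)\,\R^1f^q_x(\infty).\]
By Theorem \ref{thm:hitting}, bounded convergence and \eqref{BG}, the right-hand side tends to $\kappa_Z(q)$ as $x\to0$. With \eqref{defr}, this is \eqref{kappa}. In particular $q/\kappa_Z(q)$ is a pointwise limit of Bernstein functions, hence a Bernstein function.

The upper bound in \eqref{sandwich} follows from $f^q_x\geq\phi_q$. Next, $\phi_q$ is nonnegative, nondecreasing and concave on $(0,\infty)$, and $\phi_q(\infty)=1$. Hence
\[\phi_q(z)\geq\phi_q(1/x)\,(xz\wedge1)\geq\phi_q(1/x)\,(1-e^{-xz}),\qquad z\in[0,\infty].\]
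Inserting this in \eqref{BG} with $p=1$ gives the lower bound.\qed

\subsection{Proof of Theorem \ref{thm:minimal}}
\emph{Step 1: construction of $\Ur$.} Let $\R^q_\dagger$ be the resolvent of $Z$ killed at $\zeta_\infty$. For $x\in(0,\infty)$, the strong Markov property gives
\begin{equation}\label{killed}
\R^q_\dagger e_x=\big(\R^qe_x-\R^qe_x(\infty)\big)+(1-\phi_q)\,\R^qe_x(\infty),\qquad\R^q_\dagger1=\frac{1-\phi_q}q.
\end{equation}
Let $\mathcal C$ be the cone of Laplace transforms of finite measures on $[0,\infty)$, seen as functions on $[0,\infty)$. Since $0$ is absorbing, $\phi_q(0+)\leq f^q_x(0)=0=\phi_q(0)$. So $1-\phi_q\in\mathcal C$ by Theorem \ref{thm:hitting}, and \eqref{killed} shows that $\R^q_\dagger$ maps $\mathcal C$ into itself.

Now $(q\R^q_\dagger)^ne_x(z)$ is the average of the right-continuous function $s\mapsto\E_z[e_x(\zmin_s)]$ under the Gamma law with shape $n$ and rate $q$. For $q=n/(t+n^{-1/4})$, this law concentrates at $t$ from the right as $n\to\infty$. Hence $z\mapsto\E_z[e_x(\zmin_t)]$ is completely monotone on $(0,\infty)$. By Bernstein's theorem, there are probability measures $\hat Q_t(x,\cdot)$ on $[0,\infty]$ such that
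\begin{equation}\label{hatQ}
\hat Q_te_z(x)=\E_z\big[e_{\zmin_t}(x)\big],\qquad x,z\in(0,\infty).
\end{equation}
The right-hand side is continuous in $x\in[0,\infty]$. Thus $\hat Q_t$ extends to a kernel on $[0,\infty]$ that preserves $C[0,\infty]$. The identity \eqref{hatQ} also holds for $z\in\{0,\infty\}$, since these states are absorbing for $\zmin$. Applying $\hat Q_s$ to it gives the semigroup property. Finally $\hat Q_te_z\to e_z$ pointwise as $t\to0$. So $(\hat Q_t)$ is the semigroup of a Feller process $\Ur$, which is completely monotone. Its resolvent satisfies
\[\hat\R^qe_z(x)=\R^q_\dagger e_x(z),\qquad x,z\in[0,\infty).\]

\emph{Step 2: the hitting time of $0$.} Let $\hat\phi_q(x)$ be the Laplace transform at $q$ of the hitting time of $0$ by $\Ur$ started from $x$. We claim that
\begin{equation}\label{hatphi}
\hat\phi_q(x)=q\,\R^qe_x(\infty),\qquad x\in(0,\infty).
\end{equation}
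Theorem \ref{thm:hitting}, applied to $\Ur$, gives $\hat\phi_q(x)=\inf_{z\in(0,\infty)}\R^q_\dagger e_x(z)/\R^q_\dagger1(z)$. By \eqref{killed}, this is at least $q\R^qe_x(\infty)$.

The same formula shows that $g:=e_x-\hat\phi_q(x)$ satisfies $\R^q_\dagger g\geq0$ on $[0,\infty)$. Start $Z$ from $\infty$ and fix $N$. Let $S_1<S_1'<S_2<\cdots$ be its alternate entrance times in $[0,N]$ and in $\{\infty\}$. The intervals $[S_i,S_i')$ cover $\{t:Z_t\leq N\}$, and $Z$ spends no time at $\infty$. By dominated convergence and the strong Markov property,
\[\R^qg(\infty)=\lim_{N\to\infty}\sum_i\E_\infty\big[e^{-qS_i}\,\R^q_\dagger g(Z_{S_i})\big]\geq0.\]
This is the reverse inequality, and \eqref{hatphi} is proved.

By \eqref{killed} and \eqref{hatphi}, the resolvent of $\Ur$ stopped at $0$, applied to $e_z$ at the point $x$, equals
\[\hat\R^qe_z(x)-\hat\phi_q(x)\,\hat\R^qe_z(0)+\frac{\hat\phi_q(x)}q=\R^qe_x(z)=\int_0^\infty e^{-qt}Q_te_z(x)\,\dd t.\]
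By right-continuity in $t$, the stopped process has law $Q_t(x,\cdot)$ at time $t$.

\emph{Step 3: the local time.} By \eqref{hatphi}, $\hat\phi_q(0+)=q\R^q(\infty,[0,\infty))=1$. Hence $\E_0[\hat\phi_q(\Ur_t)]\to1$ as $t\to0$, which means that $0$ is regular for itself. Since $\infty$ is regular for itself for $Z$, we have $\E_\infty[\phi_q(Z_t)]\to1$. As $Z_t<\infty$ a.s.\ for almost every $t$, this forces $\phi_q(\infty-)=1$. Therefore $q\hat\R^q(0,\{0\})=1-\phi_q(\infty-)=0$, and $0$ is regular reflecting.

Note also that $\hat\R^1(0,\{\infty\})=\phi_1(0+)=0$, and that $\hat\phi_q=q\int\R^q(\infty,\dd z)\,e_z$ on $[0,\infty)$ by \eqref{hatphi}. It follows that
\[\hat\R^1\hat\phi_q(0)=q\int\R^q(\infty,\dd z)\,(1-\phi_1(z))=1-q\,\R^q\phi_1(\infty).\]
Using \eqref{BG} first for $\Ur$ and then for $Z$, we conclude that
\[\kappa_{\Ur}(q)=1+(q-1)\hat\R^1\hat\phi_q(0)=q\big(1+(1-q)\R^q\phi_1(\infty)\big)=\frac q{\kappa_Z(q)}.\]
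\qed

\subsection{Proof of Theorem \ref{thm:dimension}}
We estimate the terms of \eqref{sandwich} with Lyapunov functions built from the duality, an approach also used in \cite{FR} to classify the boundaries. The function $m(z):=\hat\Psi(z)/z$ is regularly varying with index $a$, and $\Psi(x)=-(\xi+o(1))\,x\,m(1/x)$ as $x\to0$. For $s>0$ and $p\in(0,1)$, set
\[k_s(z):=\int_0^1e^{-xz}x^{s-1}\dd x,\qquad g_p(x):=\int_1^\infty(1-e^{-xz})z^{-p-1}\dd z.\]
Both functions belong to $C[0,\infty]\cap C^2(0,\infty)$. We have $k_s(z)\sim\Gamma(s)z^{-s}$ at $\infty$ and $g_p(x)\sim\Gamma(1-p)x^p/p$ at $0$.

Recall Karamata's Abelian theorem \cite[Section 1.7]{BGT}. If $\ell$ has a finite Laplace transform and is regularly varying at $0$ (resp.\ $\infty$) with index $\beta>-1$, then $\int_0^\infty e^{-yu}\ell(u)\dd u\sim\Gamma(1+\beta)\ell(1/y)/y$ as $y\to\infty$ (resp.\ $y\to0$). Integrating \eqref{symbolCBDI} and applying this to each of the two terms, we get
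\begin{align}
\mathscr Lk_s(z)&=\big(F(s)-\xi+o(1)\big)\,\Gamma(1-a+s)\,z^{-s}m(z),&&z\to\infty,\label{lyapZ}\\
\mathscr Ag_p(x)&=\big(\xi-F(a-p)+o(1)\big)\,\Gamma(1-p)\,x^pm(1/x),&&x\to0.\label{lyapU}
\end{align}

\begin{lemma}\label{lem:r}
As $x\to0$, $r_1(x)\leq x^{a-\theta+o(1)}$. If $\theta>0$, then $r_1(x)=x^{a-\theta+o(1)}$.
\end{lemma}
\begin{proof}
The upper bound is trivial if $\theta=a$. Otherwise let $0<p<a-\theta$, so that $\xi<F(a-p)$ and $x^pm(1/x)\to\infty$. By \eqref{lyapU}, $\mathscr Ag_p\leq-1$ on some interval $(0,x_0)$. Let $S$ be the exit time of $U$ from this interval. The process $g_p(U_{t\wedge S})+t\wedge S$ is a nonnegative supermartingale, whence
\[\E_x[S]+g_p(x_0)\,\PP_x(U_S\geq x_0)\leq g_p(x).\]
Since $\tau=S$ unless $U_S\geq x_0$, we get $r_1(x)=\E_x[1-e^{-\tau}]\leq Cx^p$.

Assume now $\theta>0$ and let $a-\theta<p<1$, so that $F(a-p)<\xi$. Then $\mathscr Ag_p\geq0$ on some interval $(0,x_0)$, and $g_p(U_{t\wedge S})$ is a bounded submartingale. As $g_p(0)=0$,
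\[g_p(x)\leq g_p(\infty)\big(\PP_x(S>1)+\PP_x(S\leq1,\,U_S\geq x_0)\big).\]
The function $r_1$ is nondecreasing, so the strong Markov property gives
\[r_1(x)\geq(1-e^{-1})\,\PP_x(S>1)+r_1(x_0)\,\PP_x(S\leq1,\,U_S\geq x_0).\]
Hence $x^p\leq Cr_1(x)$ for small $x$.
\end{proof}

\begin{lemma}\label{lem:scales}
Let $\varepsilon>0$ be small enough.
\begin{itemize}
\item[i)] For $q=x^{-a-\varepsilon}$ and $x$ small, $q\,r_q(x)\geq1/2$.
\item[ii)] If $\theta>0$ and $q=z^{a-2\varepsilon}$, then $\phi_q(z)\to1$ as $z\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
i) Since $\Psi(u)\leq C(u+u^2)$, \eqref{symbolCBDI} gives $\sup_u\mathscr Ae_z(u)\leq C+m(z)\leq2m(z)$ for large $z$. With $z=1/x$, this yields
\[\PP_x(\tau\leq t)\leq\E_x[e^{-U_t/x}]\leq e^{-1}+2t\,m(1/x).\]
Therefore $q\,r_q(x)\geq1-e^{-1}-2m(1/x)/q$, and the last term tends to $0$.

ii) Fix $s\in(0,\theta)$ and $K>1$, and assume $2\varepsilon<a-s$. By \eqref{lyapZ}, for large $z$ we have $\mathscr Lk_s\leq-(z/K)^{a-s-\varepsilon}$ on $[z/K,\infty)$. Let $S$ be the exit time of $Z$ from $(z/K,\infty)$. As in the previous proof,
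\[(z/K)^{a-s-\varepsilon}\,\E_z[S]+k_s(z/K)\,\PP_z(S<\zeta_\infty)\leq k_s(z).\]
Hence $\phi_q(z)\geq1-q\E_z[S]-\PP_z(S<\zeta_\infty)\geq1-K^{-s}-o(1)$. Since $K$ is arbitrary, the claim follows.
\end{proof}

If $\theta>0$, Lemma \ref{lem:scales}-ii) gives $\phi_1(\infty-)=1$. Then $\E_\infty[\phi_1(Z_t)]\to1$ as $t\to0$, so $\infty$ is regular for itself.

Assume now that $\infty$ is regular for itself. The upper bound in \eqref{sandwich} with $x=q^{-1/(a+\varepsilon)}$, together with the two lemmas, gives
\[\limsup_{q\to\infty}\frac{\log\kappa_Z(q)}{\log q}\leq1-\frac{a-\theta}{a+\varepsilon}.\]
If $\theta>0$, the lower bound in \eqref{sandwich} with $x=q^{-1/(a-2\varepsilon)}$ gives
\[\liminf_{q\to\infty}\frac{\log\kappa_Z(q)}{\log q}\geq1-\frac{a-\theta}{a-2\varepsilon}.\]
If $\theta=0$, we only need $\kappa_Z(q)\geq1$ for $q\geq1$. Letting $\varepsilon\to0$, we find that both indices equal $\theta/a$. The Hausdorff and packing dimensions of the closed range of a subordinator are a.s.\ equal to this lower and this upper index respectively \cite[Chapter 5]{Subordinators}. The theorem follows.\qed

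\section{The speed of descent of completely monotone Feller processes}\label{sec:speed}
This section uses only Section \ref{sec:prelim}.

\begin{theorem}\label{thm:speed}
Let $Z$ be a completely monotone Feller process on $[0,\infty]$. Then, $\PP_\infty$-almost surely,
\[\int_0^tZ_s\,\dd s=\infty\quad\text{for all }t>0.\]
\end{theorem}

\begin{remark}
Pure logistic competition gives $Z_s=2/(cs)$, so $Z_s$ cannot be replaced by $Z_s^{1-\varepsilon}$. Nor can complete monotonicity be replaced by stochastic monotonicity, as the flow of $\dot z=-z^3$ shows.
\end{remark}

We first bound the speed of the process at a fixed interior point. The proof combines Korovkin's argument \cite{Korovkin} with the time averaging that is classically used to show that continuous semigroups are differentiable, as in \cite{BP}.

\begin{lemma}\label{lem:korovkin}
For every $z\in(0,\infty)$ there is a constant $C_z$ such that
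\[|P_te_x(z)-e^{-xz}|\leq C_z\,t\qquad\text{for all }t,x\in(0,\infty).\]
\end{lemma}
\begin{proof}
For $y\in(0,\infty)$ and $g\in C[0,\infty]\cap C^2(0,\infty)$, set $\|g\|_y:=\sup|g|+\sup_{[y/2,2y]}(|g'|+|g''|)$. Taylor's formula in the variable $e^{-u}$ gives, for all $u\in[0,\infty]$,
\[\big|g(u)-g(y)+e^yg'(y)(e^{-u}-e^{-y})\big|\leq C\,\|g\|_y\,(e^{-u}-e^{-y})^2,\]
where $C$ depends only on $y$. Moreover $(e^{-u}-e^{-y})^2=(e^{-2u}-e^{-2y})-2e^{-y}(e^{-u}-e^{-y})$. So there is a constant $M_y$ such that, for every probability measure $\mu$ on $[0,\infty]$,
\begin{equation}\label{korovkin}
|\mu(g)-g(y)|\leq M_y\,\|g\|_y\,\max_{i=1,2}|\mu(e_i)-e_i(y)|.
\end{equation}

Let $\eta(t):=\max_{x,z\in\{1,2\}}|P_te_x(z)-e^{-xz}|$ and $g_{x,s}:=\frac1s\int_0^sP_ue_x\,\dd u$. Then $\sup|P_tg_{x,s}-g_{x,s}|\leq2t/s$. As $s\to0$, $g_{x,s}\to e_x$ uniformly. These functions are completely monotone, so their derivatives converge locally uniformly on $(0,\infty)$. We can therefore fix $s$ such that $M_z\|g_{x,s}-e_x\|_z\leq1/2$ for $x,z\in\{1,2\}$. Apply \eqref{korovkin} to $\mu=P_t(z,\cdot)$ and $g=e_x-g_{x,s}$. This gives $\eta(t)\leq2t/s+\eta(t)/2$, that is, $\eta(t)\leq4t/s$.

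Note that $\sup_{u>0}\|e_u\|_y<\infty$ for each $y$. Apply \eqref{korovkin} to $\mu=Q_t(x,\cdot)$, with $x\in\{1,2\}$, and $g=e_z$. By duality, we get $|P_te_x(z)-e^{-xz}|\leq Ct$ for $x\in\{1,2\}$ and all $z\in(0,\infty)$. A last application of \eqref{korovkin}, to $\mu=P_t(z,\cdot)$ and $g=e_x$, proves the lemma.
\end{proof}

\begin{remark}
The proof shows that the linear forms $g\mapsto(P_tg(z)-g(z))/t$ are bounded for $\|\cdot\|_z$, uniformly in $t$. As $t\to0$ they converge on each $g_{x,s}$, hence on $e_x$. So the Laplace symbol of \cite{FV25} exists on $(0,\infty)^2$ for every completely monotone Feller process.
\end{remark}

The next lemma carries this bound to large $z$ and small $x$, by means of a differential inequality along the hyperbolas $xz=\text{const}$. Set $\chi(u):=1-(1+u)e^{-u}$. This function is nonnegative on $[0,\infty)$, and $\int_0^\infty\chi(u)u^{-2}\dd u=1$.

\begin{lemma}\label{lem:hyperbola}
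There is a constant $C$ such that, for all $t>0$, $z\in[0,\infty)$ and $x\in(0,1/e]$,
\begin{equation}\label{mainbound}
\frac{P_te_x(z)-e^{-xz}}t\leq Cz+C\,\frac{\log(1/x)}x\,\chi(xz).
\end{equation}
\end{lemma}
\begin{proof}
Fix $t$. No constant below depends on it. For $z,x\in(0,\infty)$, set
\[\psi(z,x):=\frac1t\Big(\int_{[0,\infty)}e^{x(z-y)}P_t(z,\dd y)-1\Big)=\frac1t\Big(\int_{[0,\infty)}e^{z(x-u)}Q_t(x,\dd u)-1\Big).\]
The left-hand side of \eqref{mainbound} is $e^{-xz}\psi(z,x)$. The unmixed partial derivatives of $\psi$, of all orders, are locally bounded. Hence $\psi$ is continuous, and its product with a smooth cutoff has a rapidly decreasing Fourier transform. So $\psi$ is smooth.

In each variable, $\psi$ is convex and has a nonpositive limit at $0$. Consequently,
\begin{equation}\label{monotone}
\psi(z,x)/(zx)\ \text{ is nondecreasing in }z\text{ and in }x,
\end{equation}
and the functions
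\[A:=z\psi_z-\psi,\qquad B:=x\psi_x-\psi\]
are nonnegative. Furthermore,
\begin{equation}\label{secondderivative}
z\mapsto e^{-zx}\psi_{zz}(z,x)=\frac1t\int_{[0,\infty)}(x-u)^2e^{-zu}Q_t(x,\dd u)\ \text{ is nonincreasing.}
\end{equation}
Since $A\geq0$ and $A_z=z\psi_{zz}$, it follows that
\begin{equation}\label{Abound}
A(z,x)\geq\int_0^zy\,\psi_{zz}(y,x)\,\dd y\geq\tfrac12e^{-zx}z^2\psi_{zz}(z,x).
\end{equation}

Let $D:=z\partial_z-x\partial_x$. We have $D\psi=A-B$. In $D(A+B)$ the mixed derivatives cancel. Using \eqref{Abound} and $\psi_{xx}\geq0$, we obtain for $zx\leq1$
\begin{equation}\label{diffineq}
D(A+B)=z^2\psi_{zz}-x^2\psi_{xx}-A+B\leq(2e^{zx}-1)A+B\leq(1+4zx)(A+B).
\end{equation}

Let $w\in(0,1]$. By convexity,
\[A(1,w)\leq\psi(2,w)-2\psi(1,w),\qquad B(1,w)\leq\psi(1,2w)-2\psi(1,w).\]
By Lemma \ref{lem:korovkin}, $A$, $B$ and $|\psi|$ are thus bounded at $(1,w)$, uniformly in $w$. Along the curve $z\mapsto(z,w/z)$, the operator $D$ acts as $z\frac{\dd}{\dd z}$. Integrating \eqref{diffineq}, and then $D\psi\leq A+B$, we get
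\begin{equation}\label{alongcurve}
(A+B)(z,w/z)\leq Cz^{1+4w},\qquad\psi(z,w/z)\leq Cz^{1+4w},\qquad z\geq1,\ w\in(0,1].
\end{equation}

Given $x\leq1/e$, choose $w:=1/\log(1/x)$ and $z_0:=w/x$. Then $1\leq z_0\leq1/x$, so that $z_0^{4w}\leq e^4$. By \eqref{alongcurve} and \eqref{Abound},
\[\psi(z_0,x)\leq Cz_0,\qquad\psi_z(z_0,x)=\frac{(A+\psi)(z_0,x)}{z_0}\leq C,\qquad\psi_{zz}(z_0,x)\leq\frac C{z_0}=Cx\log(1/x).\]
For $z\leq z_0$, \eqref{monotone} gives $\psi(z,x)\leq Cz$. For $z>z_0$, Taylor's formula and \eqref{secondderivative} give
\[\psi(z,x)\leq Cz+\psi_{zz}(z_0,x)\int_0^z(z-y)e^{xy}\dd y\leq Cz+C\,\frac{\log(1/x)}x\,(e^{xz}-1-xz).\]
Multiplying by $e^{-xz}$ proves \eqref{mainbound} for $z>0$. The case $z=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
We first show that the probability measure $\rho:=\R^1(\infty,\cdot)$ has infinite mean. Suppose not. Then $\rho$ is carried by $[0,\infty)$, and $\rho(e_x)\to1$ as $x\to0$. The generator maps $\R^1e_x$ to $\R^1e_x-e_x$, and $e_x(\infty)=0$. Therefore
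\begin{equation}\label{balance}
\rho(e_x)=\lim_{t\to0}\frac{P_t\R^1e_x(\infty)-\R^1e_x(\infty)}t=\lim_{t\to0}\int\frac{P_te_x(z)-e^{-xz}}t\,\rho(\dd z).
\end{equation}
Let $C$ be the constant in \eqref{mainbound}, and choose $N$ such that $C\int_{(N,\infty)}z\,\rho(\dd z)\leq1/4$. For $z>N$ we bound the integrand in \eqref{balance} by \eqref{mainbound}. For $z\leq N$ and $x\leq1$, it is at most $C'x$, where $C'$ depends only on $N$. This follows from Lemma \ref{lem:korovkin} and from $\psi(z,x)\leq zx\,\psi(N,1)/N$, see \eqref{monotone}; the bound extends to $z=0$ by continuity. Hence, for all $x$ below some $x_0\leq1/e$,
\[\frac12\leq\rho(e_x)-C'x-\frac14\leq C\,\frac{\log(1/x)}x\int\chi(xz)\,\rho(\dd z).\]
Divide by $x\log(1/x)$ and integrate over $(0,x_0)$:
\[\infty=\int_0^{x_0}\frac{\dd x}{2x\log(1/x)}\leq C\int\rho(\dd z)\int_0^\infty\frac{\chi(xz)}{x^2}\,\dd x=C\int z\,\rho(\dd z).\]
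This is a contradiction. So $\rho$ has infinite mean, that is, $r_1(x)/x\to\infty$ as $x\to0$.

Now fix $t>0$ and set $Y_x:=\int_0^t(1-e^{-xZ_s})\dd s$, so that $Y_x\leq x\int_0^tZ_s\dd s$. Each function $P_s(1-e_x)$ is maximal at $\infty$. The Markov property therefore gives
\[\E_\infty[Y_x^2]\leq2\,\E_\infty[Y_x]^2\quad\text{and}\quad r_1(x)\leq\frac{\E_\infty[Y_x]}{1-e^{-t}}.\]
By the Paley--Zygmund inequality, $\PP_\infty(Y_x\geq\frac12\E_\infty[Y_x])\geq1/8$. Since $\E_\infty[Y_x]/x\to\infty$, we obtain $\PP_\infty(\int_0^tZ_s\dd s=\infty)\geq1/8$ for every $t>0$. These events decrease as $t\downarrow0$. By Blumenthal's zero-one law, their intersection has probability one.
\end{proof}

\end{document}
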